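\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{exm}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hSig}{\widehat\Sigma}
\newcommand{\hXi}{\widehat\Xi}

\begin{document}
\title{When Are Latent Factors Free?\\ Le Cam Equivalence for Approximate Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
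\maketitle

\begin{abstract}
This paper determines how much information about the idiosyncratic covariance matrix is lost when the $K$ factors of a $p\times T$ Gaussian panel are not observed. The loss is measured by the Le Cam deficiency relative to $T-K$ direct observations of the errors, so it accounts for all estimators, tests and confidence sets at once. The loadings are centered Gaussian and the factor paths are arbitrary. For $T=O(p)$ and a class of well-conditioned covariance matrices with $d$ effective parameters, the deficiency has order $\min\{1,K\sqrt d/p\}$, up to an additive term that vanishes for sufficiently strong factors. A fixed number of pervasive factors is therefore asymptotically free if and only if $d=o(p^2)$. No structure is needed when $T=o(p)$, and $o(p)$ nonzero entries per row suffice when $T\asymp p$. The upper bound is constructive. We turn the principal component residuals into a sample that is close in total variation to independent factor-free data, in polynomial time for sparse covariances. We also show that the equivalence can fail for fixed loadings.
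\end{abstract}

\section{Introduction}

Large panels of returns, prices or gene expressions usually move together because of a few common causes. The dependence that remains after these causes are removed is often the object of interest. It enters portfolio weights, standard errors and specification tests, and its pattern is read as a network. The standard framework is the approximate factor model of Chamberlain and Rothschild (1983),
\begin{equation}\label{model}
y_t=Bf_t+u_t,\qquad t=1,\dots,T,
\end{equation}
where $y_t\in\R^p$ is observed and $f_t\in\R^K$ is not. We write $\Sigma$ for the covariance matrix of the idiosyncratic error $u_t$.

Fan, Liao and Mincheva (2013) estimated $\Sigma$ by thresholding the covariance of the principal component (PCA) residuals. With $m$ nonzero entries per row, their POET estimator has spectral error of order $m(\sqrt{\log p/T}+p^{-1/2})$. The first term is already present when the factors are observed (Fan, Liao and Mincheva, 2011; Cai and Zhou, 2012). They concluded that in a large cross-section it costs nothing to estimate the factors.

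That conclusion concerns one estimator, one structure and a few norms, and later work has extended it one procedure at a time. Wang and Fan (2017), Bai and Ng (2023), Choi and Yuan (2024) and Fan, Yan and Zheng (2024) treat weaker factors. Fan and Liao (2022) and Liao et al.\ (2026) allow the number of factors to be overstated. Fan, Masini and Medeiros (2023) justify bootstrap tests of covariance structure based on residuals. The principle also has exceptions. Juodis and Reese (2022) showed that a standard test of cross-sectional independence diverges when it is applied to residuals, and Pesaran and Xie (2021) derived a correction. To our knowledge, no result says when the principle holds for every question about $\Sigma$.

We answer this with the comparison of experiments of Le Cam (1964). Regression on observed factors would leave $T-K$ independent copies of $u_t$. Let $\delta$ be the smallest total variation error with which such a sample can be simulated from the latent panel, without knowing $\Sigma$. If $\delta\to0$, every method for factor-free data has a counterpart for \eqref{model} with the same limiting bounded risk, size, power and coverage. For Gaussian errors and loadings, $T=O(p)$, and a class of matrices with effective dimension $d$, we prove that
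\begin{equation}\label{headline}
c\min\Big\{1,\frac{K\sqrt d}{p}\Big\}\le\delta\le C\Big(\frac{K\sqrt d}{p}+\eta\Big).
\end{equation}
Here $\eta$ depends on the strength of the factors, and has order $\sqrt{K/T}$ when they are pervasive. Sparse covariance matrices and sparse precision matrices both have $d\asymp p\min\{T,m\log(ep/m)\}$. When $T\asymp p$ and $K$ is fixed, pervasive factors are thus free exactly when $m=o(p)$. By comparison, the POET bound tends to zero only if $m=o(\sqrt p)$.

PCA removes $K$ directions in time and $K$ directions in the cross-section. The first loss would also occur with observed factors. The second has to be repaired by imputation, which requires an estimate of $\Sigma$. Given the loadings, the imputed data are in general easy to tell from real data. The error disappears only after averaging over the missing directions, and a pilot estimate that depends on those directions obstructs the averaging. We remove the obstruction by hiding the missing directions in a random subspace of dimension proportional to $p$, and estimating $\Sigma$ from its orthogonal complement.

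Le Cam equivalence is best known in nonparametric statistics (Brown and Low, 1996; Nussbaum, 1996). For factor panels, limit experiments have given efficiency bounds (Iwakura and Okui, 2014) and power envelopes for unit root tests (Wichert et al., 2019). The closest work in spirit is the sample amplification of Axelrod et al.\ (2022). They conceal artificial observations among real ones by shuffling, and show that adding $k$ observations to $n$ costs $k\sqrt d/n$ in many $d$-dimensional models. In our problem variables are missing instead of observations, and no observation is complete. Bresler and Harbuzova (2025) give total variation reductions between spiked matrix models. We also use the second moment method (Ingster and Suslina, 2003), Gaussian changes of variables (Ramer, 1974), local entropy (Birg\'e, 1983) and de Bruijn's identity (Stam, 1959).

A conclusion about all procedures needs stronger distributional assumptions than a rate of convergence does. Our errors are Gaussian and serially independent, and our loadings are random, whereas the POET theory allows mixing errors and fixed loadings. Section 3.4 shows that the equivalence is false for some fixed loadings. On the other hand, we need no sparsity, stationarity or separation of the factor eigenvalues, and $K$ may grow.

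Section 2 defines the experiments and the imputation procedure. Section 3 states the main results, Section 4 constructs the pilot estimators, and Section 5 gives applications. Section 6 concludes, and the appendix contains the proofs. We write $\|A\|$ and $\|A\|_F$ for the spectral and Frobenius norms, $\|A\|_1$ for the largest absolute column sum, and $\sigma_k(A)$ for the $k$th largest singular value. The projection onto a subspace, or onto the column space $\col(A)$, is $P_A$, and $M_A=I-P_A$. The total variation distance between two laws, or between the laws of two random elements, is $\TV$. The positive constants $c,C$ may change from line to line, and depend only on the fixed constants $c_0,c_1$ below.

\section{Factor-Free Samples via PCA}

\subsection{Latent, observed and oracle experiments}

In matrix form, \eqref{model} reads $Y=BF'+U$, where $Y$ is $p\times T$. Let $1\le K<\min(p,T)$ and $n=T-K$. Fix $c_0\ge2$, and let $\cS$ be the set of symmetric $p\times p$ matrices with eigenvalues in $[1/c_0,c_0]$.

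\begin{assum}\label{a1}
The columns of $U$ are independent $N(0,\Sigma)$, where $\Sigma$ belongs to a given class $\Theta\subset\cS$.
\end{assum}

\begin{assum}\label{a2}
(i) The entries of $B$ are independent $N(0,1)$ and independent of $U$.\\
(ii) $F$ is an unknown $T\times K$ matrix with $\lambda_{\min}(F'F/T)\ge\lambda/p$, where $0<\lambda\le p$.
\end{assum}

A general covariance for the rows of $B$ can be absorbed into $F$. Random factors independent of $(B,U)$ are covered by conditioning, and may be nonstationary or heavy-tailed. The number $\lambda$ is, in order, a lower bound for the nonzero eigenvalues of the common component $B(F'F/T)B'$. Pervasive factors correspond to $\lambda\asymp p$.

Let $P_{\Sigma,F}$ be the law of $Y$. The \emph{latent} experiment observes $Y$, the \emph{observed-factor} experiment observes $(Y,F)$, and the \emph{oracle} experiment has law $Q_\Sigma=N(0,\Sigma)^{\otimes n}$. The deficiency is
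\[
\delta(\Theta)=\inf_{\mathcal K}\ \sup_{\Sigma,F}\ \TV(\mathcal KP_{\Sigma,F},Q_\Sigma).
\]
The infimum is over Markov kernels, and the supremum is over the parameters allowed by Assumptions \ref{a1} and \ref{a2}.

\begin{prop}\label{p21}
Consider any decision problem about $\Sigma$ with loss in $[0,1]$. The minimax risks in the three experiments satisfy
\[
R_{\rm obs}=R_{\rm oracle}\le R_{\rm latent}\le R_{\rm oracle}+\delta(\Theta).
\]
\end{prop}

We say that the latent and oracle experiments are asymptotically equivalent when $\delta(\Theta)\to0$.

\subsection{Imputing the principal directions}

The following procedure maps $Y$ to a $p\times n$ matrix $\widetilde U$.
\begin{enumerate}
\item Let $\hXi$ contain the first $K$ left singular vectors of $Y$. Let $\widehat F_\perp$ be an orthonormal basis for the complement of the first $K$ right singular vectors. Put $\widehat V=(\hat v_1,\dots,\hat v_n)=Y\widehat F_\perp O$, where $O$ is a uniformly random orthogonal matrix.
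\item Put $r=\max\{K,\lfloor p/512\rfloor\}$. Let $\cH$ be the span of $\col(\hXi)$ and $r-K$ independent $N(0,I_p)$ vectors. Split $\{1,\dots,n\}$ into two halves. For each $t$, compute a pilot estimate $\hSig_t\in\cS$ from the subspace $\cH$ and the vectors $M_\cH\hat v_s$ in the half that does not contain $t$.
\item With $\widehat\Omega_t=\hSig_t^{-1}$ and independent $g_t\sim N(0,I_K)$, output
\begin{equation}\label{impute}
\tilde u_t=\hat v_t-\hXi(\hXi'\widehat\Omega_t\hXi)^{-1}\hXi'\widehat\Omega_t\hat v_t+\hXi(\hXi'\widehat\Omega_t\hXi)^{-1/2}g_t .
\end{equation}
\end{enumerate}
Formula \eqref{impute} keeps the residual and draws the component in $\col(\hXi)$ from its conditional law under $N(0,\hSig_t)$. With the constant pilot $\hSig_t=I$ it is simply $\tilde u_t=\hat v_t+\hXi g_t$.

The pilot enters the theory through one number. Call a random subspace $\cH$ \emph{nearly uniform} if it is spanned by $r$ independent centered Gaussian vectors with covariance matrices between $I$ and $1.01I$. A pilot has \emph{risk at most $R$} if $\E\|\hSig-\Sigma\|_F^2\le R$ for all $\Sigma\in\Theta$ whenever its input consists of a nearly uniform $\cH$ and $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ vectors $M_\cH u_t$. Here the $u_t$ are i.i.d.\ $N(0,\Sigma)$ and independent of $\cH$. The constant pilot has risk at most $Cp$.

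\section{Asymptotic Properties}

\subsection{Assumptions}

The size of $\Theta$ is measured by the two entropy conditions that govern its minimax risk in the Frobenius norm. In both, $d\ge1$ and $\epsilon=\sqrt{d/T}$.

\medskip\noindent\textbf{Condition U$(d)$.} There is a set $\mathcal N\subset\cS$ with the following property. Every $\Sigma\in\Theta$ is within Frobenius distance $\epsilon$ of $\mathcal N$, and for every $t\ge1$ at most $e^{dt}$ points of $\mathcal N$ are within $t\epsilon$ of $\Sigma$.

\medskip\noindent\textbf{Condition L$(d)$.} There is a finite set $\cP\subset\Theta$ whose pairwise Frobenius distances lie in $[\epsilon,4\epsilon]$, with $\log|\cP|\ge c_2d$. Here $c_2$ is a large constant depending only on $c_0$.

\medskip
We say that $\Theta$ has \emph{effective dimension} $d$ if it satisfies U$(Cd)$ and L$(cd)$. The strength of the factors enters through
\[
\eta=\frac{\sqrt K\,(p+T)}{\lambda\sqrt T}.
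\]

\begin{remark}\label{r31}
\begin{enumerate}
\item Every class satisfies U$(CpT)$. A subset of an $N$-dimensional linear space satisfies U$(2N)$. For $T\le c_1p$, the matrices in $\cS$ with $\|\Sigma\|_1$ bounded satisfy Condition U with $d=O(p\sqrt{T\log p})$; see Appendix C.5.
\item For fixed $K$ and pervasive factors, $\eta\to0$ means $T\to\infty$ and $T=o(p^2)$. The latter condition also appears in the POET theory. Pervasiveness is not required. When $T\asymp p$, for example, $\lambda/\sqrt p\to\infty$ is enough.
\end{enumerate}
\end{remark}

\subsection{Accuracy of the imputed sample}

The first theorem shows that, in distribution, PCA acts as a projection that is independent of the noise.

\begin{thm}\label{t1}
Let Assumptions \ref{a1} and \ref{a2} hold, and let $\theta_1,\dots,\theta_K$ be the eigenvalues of $F'F$. Let $X$ have independent columns $x_k\sim N(0,I+\Sigma/\theta_k)$, and let $U_0\sim Q_\Sigma$ be independent of $X$. Then
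\[
\TV\big((\col(\hXi),\widehat V),\ (\col(X),M_XU_0)\big)\le C\eta .
\]
\end{thm}

The second shows that the projection can be undone.

\begin{thm}\label{t2}
Let Assumptions \ref{a1} and \ref{a2} hold. If the pilot has risk at most $R$, then
\[
\sup_{\Sigma,F}\TV(\widetilde U,Q_\Sigma)\le C\Big(\frac{K\sqrt{TR}}{p}\sqrt{1+\frac Tp}+\eta\Big).
\]
\end{thm}

\begin{remark}
\begin{enumerate}
\item With the constant pilot and $T\le p$, the bound is $C(K\sqrt{T/p}+\eta)$ uniformly over $\cS$. In this case no estimate of $\Sigma$ is used.
\item The number of factors need not be known. If $\eta$ is small, the number of singular values of $Y$ above $3\sqrt{c_0(p+T)}$ equals $K$ with probability at least $1-Ce^{-cp}$. Indeed, in the notation of Appendix C.1, $\sigma_{K+1}(Y)\le\|U\|$ and $\sigma_K(Y)\ge\sigma_K(Z)\ge c\sqrt{\lambda T}$ with that probability.
\end{enumerate}
\end{remark}

\subsection{The cost of latent factors}

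The next theorem is the main result, and gives \eqref{headline}.

\begin{thm}\label{t3}
Let Assumptions \ref{a1} and \ref{a2} hold, with $K\le\min(p,T)/2$.\\
(i) If $T\le c_1p$ and $\Theta$ satisfies {\rm U}$(d)$, then $\delta(\Theta)\le C(K\sqrt d/p+\eta)$.\\
(ii) If $\Theta$ satisfies {\rm L}$(d)$, then $\delta(\Theta)\ge c\min\{1,K\sqrt d/p\}$.

In particular, if $T\le c_1p$, $\eta\to0$ and $\Theta$ has effective dimension $d$, then the latent and oracle experiments are asymptotically equivalent if and only if $K^2d=o(p^2)$.
\end{thm}

Heuristically, each of $d$ parameters loses a fraction $K/p$ of its Fisher information, and in a $d$-dimensional Gaussian shift model this produces a deficiency of order $K\sqrt d/p$. The proof of (ii) lets the strength of the factors tend to infinity, so the obstruction does not come from weak factors.

For $1\le m<p$, let $\Theta_m$ consist of the matrices in $\cS$ with at most $m$ nonzero off-diagonal entries in each row. Let $\Theta_m^{-1}$ be the class of their inverses, and put
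\[
\kappa=\min\{T,\ m\log(ep/m)\}.
\]

\begin{cor}\label{c1}
Let the assumptions of Theorem \ref{t3} hold, and let $p$ exceed a constant.\\
(i) If $T\le c_1p$, then for $\Theta=\Theta_m$ and for $\Theta=\Theta_m^{-1}$,
\[
c\min\{1,K\sqrt{\kappa/p}\}\le\delta(\Theta)\le C(K\sqrt{\kappa/p}+\eta).
\]
(ii) For every $T$, $\delta(\Theta_m)\le C(K\sqrt{\kappa(p+T)}/p+\eta)$, and this bound is attained in polynomial time.
\end{cor}

For pervasive factors and $T\le c_1p$, the term $\eta$ is absorbed as soon as $KT\kappa\ge p$. The deficiency then has exact order $\min\{1,K\sqrt{\kappa/p}\}$. Taking $m=p-1$ shows that, when $\eta\to0$, equivalence over all of $\cS$ holds exactly when $K^2T=o(p)$.

\subsection{Fixed loadings}

Theorem \ref{t2} averages over the loadings. By Markov's inequality, an event whose oracle probability tends to zero then has vanishing conditional probability for all $B$ outside a set of vanishing measure. The equivalence does not hold for every $B$, even if $B$ is bounded, pervasive and known.

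\begin{prop}\label{p31}
Let $p$ be even and $T\ge3$. Let the two columns of $B$ be the indicators of the two halves of the cross-section, and let $f_t$ be i.i.d.\ $N(0,I_2)$. There is a constant $c>0$ such that, for all large $p$, every kernel applied to $Y$ has total variation error at least $c$ for some $\Sigma\in\Theta_1$.
\end{prop}

The proof exhibits many weak positive correlations that the oracle detects through the two sector averages. The factors absorb precisely these averages. This is related to the distortion of residual-based tests found by Juodis and Reese (2022), but it applies to every test.

\section{Choice of Pilot}

In this section $T\ge4$ and $K\le\min\{T/2,p/512\}$. Write $M=M_\cH$, and let $S$ be the sample second moment matrix of the vectors $u_t$ in one half. Only $MSM$ is available to the pilot.

\subsection{General classes}

Under Condition U$(d)$, let $\hSig$ minimize $\|M(S-\Sigma')M\|_F$ over $\Sigma'\in\mathcal N$.

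\begin{prop}\label{p41}
If $T\le c_1p$, this pilot has risk at most $Cd/T$.
\end{prop}

\subsection{Sparse covariance matrices}

For $\Theta_m$ we use iterative hard thresholding (Blumensath and Davies, 2009). Let $\mathcal T(A)$ be a matrix nearest to $A$ in Frobenius norm among those with at most $m+1$ nonzero entries in every row and column. Finding it is a weighted bipartite $b$-matching problem, which is solvable in polynomial time. Start from $\Sigma^{(0)}=0$ and perform $\lceil\log_2T\rceil$ steps of
\[
\Sigma^{(k+1)}=\mathcal T\big(\Sigma^{(k)}+M(S-\Sigma^{(k)})M\big).
\]
Then project onto the convex set $\cS$, by symmetrizing and clipping the eigenvalues.

\begin{prop}\label{p42}
If $m\log(ep/m)\le\min\{T,cp\}$ and $T\le p^2$, this pilot has risk at most $Cpm\log(ep/m)/T$ on $\Theta_m$.
\end{prop}

\section{Applications}

In the examples below, $K$ is fixed, the factors are pervasive and $T\to\infty$.

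\begin{exm}[Estimation]
Any high-probability error bound for factor-free data holds for the same estimator applied to $\widetilde U$, with the same constant. The failure probability increases by at most the bound of Theorem \ref{t2}. Thresholding (Bickel and Levina, 2008) therefore attains its factor-free spectral rate $m\sqrt{\log p/T}$ on $\Theta_m$, with no term $m/\sqrt p$, whenever $(p+T)m\log p=o(p^2)$. For $T=O(p)$, the same transfer applies to tapering for bandable matrices (Cai, Zhang and Zhou, 2010) and to estimators of sparse precision matrices with $m=o(p)$ (Cai, Liu and Zhou, 2016). None of them needs a new analysis.
\end{exm}

\begin{exm}[Testing]
Size, power, coverage and the false discovery rate are expectations of functions with values in $[0,1]$. They transfer uniformly over $\Theta$. By Remark \ref{r31}, when $T=O(p)$ this holds over all well-conditioned matrices with $\|\Sigma\|_1$ bounded, a standing assumption of the POET theory. Statistics of the whole spectrum are included. For instance, the largest eigenvalue test of $\Sigma=I$ can use the Tracy--Widom calibration of Johnstone (2001), with $T-K$ observations.
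\end{exm}

\begin{exm}[Market factors and characteristics]
Suppose $B=W\Gamma+B_0$, where $W$ is a known $p\times k$ matrix of rank $k$, $\Gamma$ is unknown, and $B_0$ satisfies Assumption \ref{a2}(i). Let $W_\perp$ be an orthonormal basis for the complement of $\col(W)$. Then $W_\perp'Y$ satisfies our assumptions in dimension $p-k$, with covariance $W_\perp'\Sigma W_\perp$. This compression does not increase covering numbers, so Theorem \ref{t3}(i) applies whenever $\Theta$ has a $\sqrt{d/T}$-net of size $e^d$. Taking $W$ to be a vector of ones covers i.i.d.\ Gaussian loadings with an arbitrary mean. The cross-sectionally demeaned panel is then equivalent to a demeaned oracle sample.
\end{exm}

\section{Conclusion and Discussion}

We have compared a latent factor panel with a direct sample of its idiosyncratic errors. In the Gaussian model with random loadings and $T=O(p)$, the cost of not observing sufficiently strong factors is $K\sqrt d/p$. When this quantity vanishes, one transformation of the PCA residuals makes all factor-free methods available. When it does not, some decision problem is strictly harder than with observed factors.

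Three questions are not settled here. We do not claim that the strength condition $\eta\to0$ is necessary, and equivalence may persist for weaker factors. Our upper and lower bounds do not match when $T\gg p$. Finally, the proofs use Gaussianity and rotation invariance in time, so serially dependent or non-Gaussian errors would need further ideas.

\bigskip
\begin{center}{\Large\bf APPENDIX}\end{center}
\appendix

We use standard bounds on the singular values of Gaussian matrices, Gaussian concentration and Bernstein's inequality without further comment; see Vershynin (2018).

\section{Imputation along a hidden direction}

We need one Gaussian integral. Let $p_i$ be the density of $N(m_i,I+D_i)$ for $i=1,2$, and let $p_0$ be that of $N(0,I)$. If $D_1D_2$ has spectral radius less than one, completing the square gives
\begin{multline}\label{gint}
\log\int\frac{p_1p_2}{p_0}=-\tfrac12\log\det(I-D_1D_2)+m_1'(I-D_2D_1)^{-1}m_2\\
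+\tfrac12m_1'(I-D_2D_1)^{-1}D_2m_1+\tfrac12m_2'(I-D_1D_2)^{-1}D_1m_2 .
\end{multline}
To see that the integral converges, note that
\[
(I+xD_1)^{-1}+(I+D_2)^{-1}-I=(I+xD_1)^{-1}(I-xD_1D_2)(I+D_2)^{-1}
\]
is nonsingular for $x\in[0,1]$ and positive definite at $x=0$.

\begin{lem}\label{la}
Let $\xi_1,\dots,\xi_n$ be i.i.d.\ $N(0,I_q)$. Let $s$ be an independent random unit vector such that $\E\exp\{cp(a's)^2\}\le2$ for every unit vector $a$. Partition $\{1,\dots,n\}$ into $I_1$ and $I_2$. Let $J_1,J_2$ be symmetric with eigenvalues in $[c,C]$, and let $e_t\in\R^q$. For $t\in I_h$, draw $\tilde\xi_t$, independently over $t$, from the density proportional to $\exp(-x'J_hx/2+e_t'x)$ on the line $\xi_t+\R s$. Put
\[
\Delta_h=I-J_h,\quad N_h=\sum_{t\in I_h}(\Delta_h^2+e_te_t'),\quad N=N_1+N_2,\quad \rho^2=\frac{\tr N}{p^2}+\frac{\|N\|_F^2}{p^3}.
\]
Then $\TV((\tilde\xi_t)_t,(\xi_t)_t)\le C(\rho+e^{-cp})$.
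\end{lem}

\begin{proof}
\emph{Step 1: the law given $s$.} Fix $t\in I_h$ and drop the index $h$. Put $j=s'Js$ and $\mu_t=s'e_t/j$. The component of $\tilde\xi_t$ along $s$ is normal with mean $\mu_t+s'\Delta M_s\xi_t/j$ and variance $1/j$. Since $|1-j|\le\|\Delta s\|\le C$, it follows that
\[
\tilde\xi_t\mid s\sim N(\mu_ts,\ I+sa'+as'),\qquad a=\Delta s/j+\nu s,\qquad|\nu|\le C\|\Delta s\|.
\]
Let $L_s$ be the likelihood ratio of the whole sample given $s$, relative to the standard normal law. Its Kullback--Leibler divergence is at most $Cb(s)$, where $b(s)=s'Ns$.

\emph{Step 2: two directions.} Take unit vectors $s_1,s_2$, and attach the subscripts $1,2$ to the quantities of Step 1. Put
\[
\alpha=s_1's_2,\qquad\beta_h=s_1'\Delta_hs_2,\qquad\omega=|\alpha|+|\beta_1|+|\beta_2|,
\]
and suppose that $\omega\le\omega_0$, a small constant. For $t\in I_h$, let $\tau^2=\|\Delta_hs_1\|^2+\|\Delta_hs_2\|^2$ and $D_i=s_ia_i'+a_is_i'$. The numbers $x=s_1'a_2$, $y=a_1's_2$ and $z=a_1'a_2$ satisfy
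\[
|x|+|y|\le C(|\beta_h|+\tau|\alpha|),\qquad |z|\le C\tau^2,\qquad \Big|z-\frac{s_1'\Delta_h^2s_2}{j_1j_2}\Big|\le C(\tau|\beta_h|+\tau^2|\alpha|).
\]
The nonzero eigenvalues of $D_1D_2$ are those of a $2\times2$ matrix with trace $2(\alpha z+xy)$ and determinant $(\alpha z-xy)^2$. They are small, and
\[
-\tfrac12\log\det(I-D_1D_2)\le\frac{\alpha\,s_1'\Delta_h^2s_2}{j_1j_2}+C(\beta_h^2+\tau^2\alpha^2).
\]
Expand the other terms of \eqref{gint} in Neumann series, with $m_i=\mu_{it}s_i$. The term with no factor $D_i$ is $\mu_{1t}\mu_{2t}\alpha$. The terms with one factor involve $s_1'D_2s_1=2\alpha x$ and $s_2'D_1s_2=2\alpha y$, both $O(\omega^2)$. For the rest, replace $(s_i,a_i)$ by $(\omega^{-1/4}s_i,\omega^{1/4}a_i)$. This leaves $D_i$ unchanged and makes all four cross inner products $O(\omega^{1/2})$. Hence an alternating product $s_1'D_2D_1\cdots$ or $s_2'D_1D_2\cdots$ with $k\ge2$ factors is at most $C^{k+1}\omega^{1+k/2}$. The mean terms thus add up to at most $\mu_{1t}\mu_{2t}\alpha+C(\mu_{1t}^2+\mu_{2t}^2)\omega^2$. Summing over $t$, and writing $j_h(s)=s'J_hs$, we get
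\begin{equation}\label{two}
\E_\xi[L_{s_1}L_{s_2}]\le e^{\Gamma_1+\Gamma_2}\qquad\text{when }\omega\le\omega_0,
\end{equation}
where
\[
\Gamma_1=\alpha\sum_h\frac{s_1'N_hs_2}{j_h(s_1)j_h(s_2)},\qquad \Gamma_2=C\sum_h|I_h|\beta_h^2+C\{b(s_1)+b(s_2)\}\omega^2 .
\]

\emph{Step 3: truncation.} The hypothesis on $s$ gives $\E\|As\|^k\le C(\|A\|_F^2/p)^{k/2}$ for every matrix $A$ and $k\le4$. Fix a small constant $\varepsilon$. We may assume $\varepsilon p\ge2$. Define
\[
\mathcal A=\{s:\ b(s)\le\varepsilon p,\ \max_h\|N_hs\|\le\varepsilon p\},\qquad \bar L=\E_s\big[L_s1\{s\in\mathcal A\}1\{L_s\le e^{\varepsilon p}\}\big].
\]
By Markov's inequality, $P(s\notin\mathcal A)\le C\rho^2$. Under the law with density $L_s$, the nonnegative variable $\log L_s-1+1/L_s$ has mean at most $Cb(s)$, so $\log L_s>\varepsilon p$ has probability at most $Cb(s)/p$. Hence $1-\E\bar L\le C\rho^2$. Since $\bar L\le\E_sL_s$, the total variation distance is at most $\E(1-\bar L)_+$, and its square is at most $\E\bar L^2-1+C\rho^2$.

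\emph{Step 4: the second moment.} Let $s_1,s_2$ be independent copies of $s$. Then $P(\omega>\omega_0)\le Ce^{-cp}$. On this event the truncated likelihood ratios have inner product at most $e^{\varepsilon p}$, so for small $\varepsilon$ the event contributes at most $Ce^{-cp}$ to $\E\bar L^2$. Let $\chi$ be the indicator that $s_1,s_2\in\mathcal A$. By \eqref{two},
\[
\E\bar L^2\le Ce^{-cp}+1+\E[\chi\Gamma_1]+\E[\chi(\Gamma_1^2+\Gamma_2)e^{|\Gamma_1|+\Gamma_2}].
\]
The matrix $A_h=\E[1\{s\in\mathcal A\}ss'/j_h(s)]$ has norm at most $C/p$. Therefore
\[
\E[\chi\Gamma_1]=\sum_h\tr(N_hA_h^2)\le C\rho^2 .
\]
When $\chi=1$, the sum $|\Gamma_1|+\Gamma_2$ is at most $C\varepsilon p$ times a sum of boundedly many terms $(v's_2)^2$, with unit vectors $v$ that depend only on $s_1$. By H\"older's inequality, $\E[\chi e^{2|\Gamma_1|+2\Gamma_2}]\le2$ for small $\varepsilon$. Conditioning on one copy, and using symmetry for the terms containing $b(s_2)$, we also have
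\[
\E\Gamma_1^4\le Cp^{-4}\sum_h\E\|N_hs\|^4\le C\rho^4,\qquad \E\Gamma_2^2\le Cp^{-2}\E b(s)^2\le C\rho^4 .
\]
The Cauchy--Schwarz inequality now gives $\E\bar L^2\le1+C\rho^2+Ce^{-cp}$.
\end{proof}

\section{Proofs for Section 2}

\begin{proof}[Proof of Proposition \ref{p21}]
If $F_\perp$ is an orthonormal basis for the complement of $\col(F)$, then $YF_\perp\sim Q_\Sigma$. Hence $R_{\rm obs}\le R_{\rm oracle}$. Conversely, take $F'=(\gamma I_K,0)$. The last $n$ columns of $Y$ have law $Q_\Sigma$. The first $K$ are independent of them and within total variation $C\sqrt{pK}/\gamma^2$ of $N(0,\gamma^2I)^{\otimes K}$, which the oracle can simulate. Letting $\gamma\to\infty$ gives $R_{\rm oracle}\le R_{\rm obs}$. Ignoring $F$ gives $R_{\rm obs}\le R_{\rm latent}$. The last inequality follows by composing an oracle procedure with a kernel.
\end{proof}

\section{Proofs for Sections 3 and 4}

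Total variation is at most one, so in proving upper bounds on it we may assume that $\eta$ is below a small constant. Since $\lambda\le p$,
\[
\eta\ge\sqrt{K/T}+\sqrt{KT}/p\ge2\sqrt{K/p}.
\]
Thus $K/\min(p,T)$ is small, $T\le p^2$, and $Ke^{-c\min(p,T)}\le C\eta$. Also $\lambda$, $\theta:=\lambda T/p$ and $\lambda T/(p+T)$ are all at least $1/\eta$, and $\theta_k\ge\theta$ for every $k$.

\subsection{Proof of Theorem \ref{t1}}

The law of $(\col(\hXi),\widehat V)$ given $Y$ depends only on $YY'$. Rotate the columns of $Y$ by the left singular vectors of $F$. Then $YY'=ZZ'+UU'$, where $U$ now denotes a $p\times n$ matrix with law $Q_\Sigma$, $Z=X\Lambda^{1/2}$, $\Lambda=\mathrm{diag}(\theta_k)$, and $X$ is as in the theorem and independent of $U$.

\emph{Step 1: a change of variables.} Put $X^+=(X'X)^{-1}X'$, $V=M_XU$ and $H=\Lambda^{-1/2}X^+U$, so that $U=ZH+V$. When $\|H\|\le1/2$, define $v=(v_1,v_2)$ by
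\[
\big((X+v_1)\Lambda^{1/2},\ U+v_2\big)=(Z,V)\begin{pmatrix}(I-HH')^{1/2}&H\\-H'&(I-H'H)^{1/2}\end{pmatrix}.
\]
The last matrix is orthogonal. Hence the transformed pair has Gram matrix $ZZ'+VV'$, with $Z'V=0$. With $\psi(x)=1/(1+\sqrt{1-x})$,
\begin{equation}\label{v}
v_1=-\{P_XUH'\psi(HH')+VH'\}\Lambda^{-1/2},\qquad v_2=-VH'\psi(HH')H .
\end{equation}

\emph{Step 2: size of $v$ and its derivative.} Let $\mathcal G_a$ be the set of $(X,U)$ with
\[
\sigma_K(X)\ge\sqrt p/a,\qquad\|U\|\le a\sqrt{p+T},\qquad\|P_XU\|\le a\sqrt T .
\]
For a large constant $a$, $P(\mathcal G_a^c)\le Ce^{-c\min(p,T)}$. A perturbation of unit Frobenius norm changes $P_X$ by at most $C/\sqrt p$. So the unit neighborhood of $\mathcal G_a$ lies in $\mathcal G_{a'}$ for another constant $a'$. We work on this neighborhood. Put $h=\sqrt{T/(p\theta)}=\lambda^{-1/2}$. Then $\|H\|\le Ch\le1/2$, and
\[
\eta_1:=\sqrt{K(p+T)}\;h(\theta^{-1/2}+h)\le C\eta .
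\]
Both matrices in \eqref{v} have rank at most $K$, so $\|v\|_F\le C\eta_1$.

Regard the derivative $\nabla v$ as a linear map on the space of pairs $(X,U)$. It is the sum of two parts. The first holds $H$ fixed and varies $(P_XU,V)$. It has rank at most $2pK$ and operator norm at most $C\sqrt{(p+T)/p}\;h(\theta^{-1/2}+h)$. Its Hilbert--Schmidt norm is therefore at most $C\eta_1$.

The second part varies $H$ only. As a function of $H$, \eqref{v} is Lipschitz in Frobenius norm with constant $C\sqrt{p+T}(\theta^{-1/2}+h)$. Moreover,
\[
dH=\Lambda^{-1/2}\{X^+dU-X^+\,dX\,X^+U+(X'X)^{-1}dX'\,V\}.
\]
A map $E\mapsto A_1EA_2$ has Hilbert--Schmidt norm $\|A_1\|_F\|A_2\|_F$. We have $\|X^+\|\le C/\sqrt p$, $\|X^+U\|_F\le C\sqrt{KT/p}$ and $\|V\|_F\le C\sqrt{pT}$. So each of the three terms has Hilbert--Schmidt norm at most $C\sqrt Kh$. The second part is thus also at most $C\eta_1$.

\emph{Step 3: the change of variables nearly preserves the law.} Multiply $v$ by $(1-\mathrm{dist}(\cdot,\mathcal G_a))_+$ and extend it by zero. The result is Lipschitz, equals $v$ on $\mathcal G_a$, and obeys the same bounds almost everywhere. The covariance of $(X,U)$ has eigenvalues in $[c,C]$. After standardizing, we have a map $x\mapsto x+w(x)$ applied to a standard normal vector, with $\|w\|+\|\nabla w\|_F\le C\eta\le1/2$. This map is a bijection. By change of variables and Gaussian integration by parts, the Kullback--Leibler divergence of the image law from the original law is
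\[
\E\big[\tfrac12\|w\|^2+\tr\nabla w-\log\det(I+\nabla w)\big]\le\E\big[\tfrac12\|w\|^2+\|\nabla w\|_F^2\big]\le C\eta^2 .
\]
By Pinsker's inequality, $\TV(YY',ZZ'+VV')\le C\eta$.

On $\mathcal G_a$ we have $\sigma_K(Z)^2\ge\lambda T/a^2>\|V\|^2$. So PCA applied to $ZZ'+VV'$ returns $\col(X)$ and $VO$. Given $X$, the law of $V$ is invariant under right rotations. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{t2}}

By Theorem \ref{t1}, at a cost of $C\eta$ we may run steps 2 and 3 of the procedure on $(\col(X),M_XU)$, where $U\sim Q_\Sigma$ is independent of $X$. Then $\cH$ is nearly uniform, because $\theta$ is large. The pilots are functions of $\cH$ and $W=(w_1,\dots,w_n)=M_\cH U$.

\emph{Step 1: one direction at a time.} Let $\cX_j$ be the span of $x_1,\dots,x_j$. Let $U^{(j)}$ be obtained from $U$ by redrawing the component of each $u_t$ in $\cX_j$ from its conditional law under $N(0,\hSig_t)$. All $U^{(j)}$ use the same pilots. Then $U^{(0)}=U$, and $U^{(K)}$ is the output.

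Fix $j$, and put $x^\flat=M_{\cX_{j-1}}x_j$ and $U^\flat=M_{\cX_{j-1}}U$. We can generate $U^{(j)}$ in two stages. First redraw each column of $U^\flat$ along $x^\flat$, using the marginal of $N(0,\hSig_t)$ on $\cX_{j-1}^\perp$. Then draw the component in $\cX_{j-1}$. The second stage alone, applied to $U^\flat$, produces $U^{(j-1)}$, and it does not involve $x_j$ except through $\cH$. It therefore suffices to bound the effect of the first stage, conditionally on information that determines $\cH$, $W$ and $\cX_{j-1}$.

\emph{Step 2: the direction remains hidden.} Let $\cX$ be the span of all $x_k$ with $k\ne j$, and put $y=M_\cX x_j$. Condition on
\[
\mathcal C=\big(\cH,\ (x_k)_{k\ne j},\ \|y\|,\ W\big).
\]
Given $\mathcal C$, $x_j$ is independent of $U$. Outside an event of probability $Ce^{-cp}$ we have $p/4\le\|y\|^2\le4p$, which we now assume.

Given $(x_k)_{k\ne j}$, the density of $y$ relative to the standard normal law on $\cX^\perp$ is proportional to $\exp(y'Ay/2)$, with $\|A\|\le c_0/\theta$. If $A$ were zero, $\bar y=y/\|y\|$ would be uniform on the unit sphere of $\cH\cap\cX^\perp$ given $\mathcal C$. So its actual conditional density on that sphere is proportional to $\exp(\|y\|^2\bar y'A\bar y/2)$.

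The sphere has Ricci curvature $r-K-1\ge cp$. The Hessian of the log density has norm at most $Cp/\theta$, which is less than half the curvature. The Bakry--\'Emery criterion and Herbst's argument (Bakry, Gentil and Ledoux, 2014, Chapter 5) show that $1$-Lipschitz functions of $\bar y$ are sub-Gaussian about their means, with variance proxy $C/p$. Linear functions have mean zero by symmetry. Given $y$ and $\mathcal C$, the vector $P_\cX x_j$ is Gaussian, with bounded covariance and with mean a bounded linear function of $y$. Consequently
\begin{equation}\label{subg}
\E[\exp\{c(a'x_j)^2\}\mid\mathcal C]\le2\quad\text{for all unit vectors }a,\qquad \|x^\flat\|\ge\|y\|\ge\sqrt p/2 .
\end{equation}

\emph{Step 3: application of Lemma \ref{la}.} Let $z_t$ be the coordinates of $u_t$ in $\cH\cap\cX_{j-1}^\perp$. Given $\mathcal C$, the $z_t$ are independent $N(\Gamma w_t,\Psi)$, where $\Gamma$ and $\Psi$ are the regression matrix and the Schur complement computed from $\Sigma$. Let $\widehat\Gamma_h,\widehat\Psi_h$ be computed in the same way from the pilot $\hSig^{(h)}$ used on the half $I_h$. All these matrices have bounded norm, as do $\Psi^{-1}$ and $\widehat\Psi_h^{-1}$, and
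\[
\|\widehat\Gamma_h-\Gamma\|_F+\|\widehat\Psi_h-\Psi\|_F\le C\|\hSig^{(h)}-\Sigma\|_F .
\]
The first stage is the operation of Lemma \ref{la}, with
\[
\xi_t=\Psi^{-1/2}(z_t-\Gamma w_t),\quad J_h=\Psi^{1/2}\widehat\Psi_h^{-1}\Psi^{1/2},\quad e_t=J_h\Psi^{-1/2}(\widehat\Gamma_h-\Gamma)w_t,
\]
and with $s$ the unit vector in the direction of $\Psi^{-1/2}x^\flat$. The hypothesis on $s$ follows from \eqref{subg}.

Given $(\cH,X)$, the pilot $\hSig^{(h)}$ is independent of $w_t$ for $t\in I_h$. Hence $\E\,\tr N\le CTR$. Also $\E\|N\|\le C(T+\E\|W\|^2)\le C(p+T)$. Since $\|N\|_F^2\le\|N\|\,\tr N$, the Cauchy--Schwarz inequality gives
\[
\TV(U^{(j)},U^{(j-1)})\le C\,\E\rho+Ce^{-cp}\le C\frac{\sqrt{TR}}p\sqrt{1+\frac Tp}+Ce^{-cp}.
\]
Summing over $j\le K$ completes the proof. \qed

\subsection{Proofs of Propositions \ref{p41} and \ref{p42}}

Let $G$ be the $p\times r$ Gaussian matrix that spans $\cH$, and put $P=P_\cH$. The event $\mathcal G=\{\sigma_r(G)\ge\sqrt p/2\}$ has probability at least $1-Ce^{-cp}$. On it, $\|Pv\|\le2\|G'v\|/\sqrt p$ for every $v$. Both pilots lie in $\cS$, so an event of probability $Ce^{-cp}$ adds at most $Cpe^{-cp}\le C/T$ to the risk.

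\begin{proof}[Proof of Proposition \ref{p41}]
Choose $\Sigma^*\in\mathcal N$ within $\epsilon$ of $\Sigma$. Fix $\Sigma'\in\mathcal N$ such that $D=\Sigma'-\Sigma^*$ has $\|D\|_F\ge16\epsilon$. Note that $\|D\|\le c_0$. We have $\E\|G'D\|_F\le\sqrt{1.01r}\,\|D\|_F$. By Gaussian concentration, $\|G'D\|_F\le\sqrt p\,\|D\|_F/8$ except with probability $\exp(-cp\|D\|_F^2)$. If this inequality and $\mathcal G$ both hold, then
\[
\|MDM\|_F\ge\|D\|_F-2\|PD\|_F\ge\|D\|_F/2 .
\]
If moreover $\hSig=\Sigma'$, then $\|MDM\|_F^2\le2\langle S-\Sigma,MDM\rangle+2\epsilon\|D\|_F$. This forces $\langle S-\Sigma,MDM\rangle\ge\|D\|_F^2/16$. By Bernstein's inequality given $\cH$, the last event has probability at most $\exp(-cT\|D\|_F^2)$.

As $p\ge T/c_1$, we get $P(\hSig=\Sigma',\mathcal G)\le2\exp(-cT\|D\|_F^2)$. By Condition U$(d)$, for $k\ge16$,
\[
P\big(k\epsilon\le\|\hSig-\Sigma^*\|_F<(k+1)\epsilon,\ \mathcal G\big)\le2\exp\{d(k+2)-cdk^2\}.
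\]
Summing over $k$ above a large constant gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p42}]
Take a union bound over the submatrices of $G$ with $2m+2$ rows. With probability at least $1-Ce^{-cp}$, $\|Pv\|^2\le\|v\|^2/12$ for every $v$ with at most $2m+2$ nonzero entries. The error $D_k=\Sigma^{(k)}-\Sigma$ has at most $2m+2$ nonzero entries in each row and column. Since $\mathcal T$ returns a nearest point of a set that contains $\Sigma$,
\[
\|D_{k+1}\|_F^2\le2\langle D_kP+PD_k-PD_kP,\ D_{k+1}\rangle+2\langle M(S-\Sigma)M,\ D_{k+1}\rangle .
\]
Each of the three terms in the first inner product is at most $\|D_k\|_F\|D_{k+1}\|_F/12$ in absolute value. Hence $\|D_{k+1}\|_F\le\|D_k\|_F/2+2\zeta$, where $\zeta^2$ is the sum, over the rows of $M(S-\Sigma)M$, of the $2m+2$ largest squared entries.

Given $\cH$, every entry $z$ of that matrix satisfies $P(|z|>t)\le2\exp(-cT\min\{t,t^2\})$. For $t_0^2=C\log(ep/m)/T$, this gives $\E(z^2-t_0^2)_+\le Cm/(pT)$. Therefore
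\[
\E\zeta^2\le p(2m+2)t_0^2+Cpm/T\le Cpm\log(ep/m)/T .
\]
After $\lceil\log_2T\rceil$ steps the error is at most $C\sqrt p/T+4\zeta$. Projection onto $\cS$ does not increase it.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

Part (i) follows from Theorem \ref{t2} and Proposition \ref{p41}. We prove (ii).

Let $\Sigma$ have the uniform law $\pi$ on $\cP$, let $\Omega=\Sigma^{-1}$, and let $U\sim Q_\Sigma$ given $\Sigma$. Independently, let $\Xi$ be a uniform $p\times K$ orthonormal frame, and let $G$ be a $K\times n$ standard normal matrix. For $0\le\tau\le1$, let $\mathcal E_\tau$ be the experiment that observes $\Xi$ and $U_\tau=U+\sqrt\tau\,\Xi G$. Then $\mathcal E_0$ is the oracle experiment with an irrelevant extra variable.

\emph{Step 1: reduction to $\mathcal E_\tau$.} Take $F'=(\gamma I_K,F_2')$, where $F_2$ has i.i.d.\ $N(0,v)$ entries. This is admissible for large $\gamma$. Divide the first $K$ columns of $Y$ by $\gamma$. As $\gamma\to\infty$, the result converges in total variation to $(B,BF_2'+U)$, because translation is continuous in $L^1$.

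This pair can be simulated from $\mathcal E_\tau$. Put $B=\Xi A$, where $A^2$ is an independent Wishart matrix with $p$ degrees of freedom and $A$ is its positive square root. Then add to each column of $U_\tau$ an independent normal vector with covariance $vBB'-\tau\Xi\Xi'$. This is possible with probability tending to one as $v\to\infty$. Hence, for any utility with values in $[-1,1]$, the Bayes utilities satisfy
\begin{equation}\label{red}
\Phi(0)-\Phi(\tau)\le2\delta(\Theta),
\end{equation}
where $\Phi(\tau)$ is the Bayes utility in $\mathcal E_\tau$.

\emph{Step 2: a bounded utility.} Let $\ell_\tau(\Sigma)$ be the posterior density with respect to $\pi$ in $\mathcal E_\tau$. We write $\ell_\tau$ for its value at the true $\Sigma$, and put $\mu_\Sigma=\E[\log\ell_0\mid\Sigma]$. Let $\psi(x)=1/(1+e^{-x})$, and define convex functions $\phi_\Sigma$ by
\[
\phi_\Sigma(0)=0,\qquad\phi_\Sigma'(x)=\psi\big((\log x-\mu_\Sigma)/\sqrt d\big).
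\]
An action is a probability density $a$ with respect to $\pi$. Its utility is
\[
\phi_\Sigma'(a(\Sigma))-\sum_{\Sigma'\in\cP}\pi(\Sigma')\big\{a(\Sigma')\phi'_{\Sigma'}(a(\Sigma'))-\phi_{\Sigma'}(a(\Sigma'))\big\}.
\]
Since $0\le x\phi'(x)-\phi(x)\le x$, the utility lies in $[-1,1]$. By convexity the best action is $\ell_\tau(\cdot)$, so $\Phi(\tau)=\E\sum_{\Sigma'}\pi(\Sigma')\phi_{\Sigma'}(\ell_\tau(\Sigma'))$.

Given $\Xi$, the conditional and marginal densities of $U_\tau$ solve the same heat equation in the directions $\Xi$. Integration by parts gives de Bruijn's identity in two forms:
\begin{equation}\label{db}
-\Phi'(\tau)=\frac1{2\sqrt d}\,\E\Big[\psi'\Big(\frac{\log\ell_\tau-\mu_\Sigma}{\sqrt d}\Big)\|S_\tau\|_F^2\Big],\qquad -\frac{d}{d\tau}\E\log\ell_\tau=\frac12\E\|S_\tau\|_F^2 .
\end{equation}
Here $S_\tau=\Xi'\nabla\log\ell_\tau$, with the gradient taken in $U_\tau$. The calculation is justified because $\ell_\tau\le|\cP|$ and all densities are finite Gaussian mixtures. Explicitly,
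\[
S_\tau=\E[A_\tau(\Sigma)\mid\Xi,U_\tau]-A_\tau(\Sigma),\qquad A_\tau(\Sigma)=\Xi'(\Sigma+\tau\Xi\Xi')^{-1}U_\tau .
\]
With $N_\Sigma=(I+\tau\Xi'\Omega\Xi)^{-1}$, whose eigenvalues lie in $[c,1]$, we have for $\tau>0$
\begin{equation}\label{A}
\Xi'(\Sigma+\tau\Xi\Xi')^{-1}=N_\Sigma\Xi'\Omega,\qquad A_\tau(\Sigma)=N_\Sigma\Xi'\Omega U+\tau^{-1/2}(I-N_\Sigma)G .
\end{equation}

\emph{Step 3: concentration of $\log\ell_\tau$.} Fix $\Sigma_0\in\cP$. A conditional mean minimizes squared error, so the resolvent identity and \eqref{A} give
\[
\E\|S_\tau\|_F^2\le\E\|A_\tau(\Sigma)-A_\tau(\Sigma_0)\|_F^2\le Cn\,\E\|\Xi'\Sigma_0^{-1}(\Sigma-\Sigma_0)\|_F^2\le CKd/p .
\]
In the same way, the Gaussian Poincar\'e inequality gives
\[
\E(\log\ell_0-\mu_\Sigma)^2\le c_0\E\|\nabla\log\ell_0\|_F^2\le c_0\E\|(\Omega-\Sigma_0^{-1})U\|_F^2\le Cd .
\]
Let $\tau\le\tau_0:=\min\{1,p/(K\sqrt d)\}$. By \eqref{db}, $\E\log(\ell_0/\ell_\tau)\le C\sqrt d$. Also $\E(\ell_\tau/\ell_0)=1$, so the negative part of $\log(\ell_0/\ell_\tau)$ has mean at most one. Therefore
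\begin{equation}\label{window}
\E|\log\ell_\tau-\mu_\Sigma|\le C\sqrt d\qquad\text{for }\tau\le\tau_0 .
\end{equation}

\emph{Step 4: the score is not small.} We show that
\begin{equation}\label{score}
P(\|S_\tau\|_F^2\ge cKd/p)\ge c\qquad\text{for }0<\tau\le1 .
\end{equation}
Draw $\Sigma_1$ from the posterior given $U$, conditionally independently of everything else. Put $D=(\Omega-\Sigma_1^{-1})U$.

Suppose first that $\Sigma_1$ were drawn from $\pi$ independently of $(\Sigma,U)$. Given $\Sigma_1\ne\Sigma$, we would have $\|D\|_F^2=\sum_iw_ig_i^2$, with $g_i$ standard normal, $0\le w_i\le C$ and $\sum_iw_i\ge cd$. By concavity of the logarithm,
\[
P(\|D\|_F^2\le\varepsilon d)\le e^d\prod_i(1+2w_i/\varepsilon)^{-1/2}\le\exp\{d-cd\log(1+c/\varepsilon)\}.
\]
For a small constant $\varepsilon$ this is at most $e^{-c_2d}$. So under independence the event $\|D\|_F^2\le\varepsilon d$ has probability at most $2e^{-c_2d}$. The divergence of the actual joint law from the independent one is the mutual information $I(\Sigma_1;U)=I(\Sigma;U)$. It is at most $C_2d$, with $C_2$ depending only on $c_0$. By Fano's inequality, the actual probability of the event is at most $(C_2d+\log2)/(c_2d-\log2)$. This is at most $1/2$ when $c_2$ is large, which fixes $c_2$.

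The frame $\Xi$ is independent of $D$. For a unit vector $a$, $\|\Xi'a\|^2$ has mean $K/p$ and second moment at most $3K^2/p^2$. By the Paley--Zygmund inequality, $\|\Xi'D\|_F^2\ge K\|D\|_F^2/(2p)$ with conditional probability at least $1/12$. The pair $(\Sigma_1,U)$ has the law of $(\Sigma,U)$, and $K\le n$. So $\|\Xi'\Sigma_1^{-1}U\|\le C\sqrt n$ with probability at least $47/48$. Thus, with probability at least $1/48$,
\begin{equation}\label{good}
\|\Xi'D\|_F^2\ge cKd/p\quad\text{and}\quad\|\Xi'\Sigma_1^{-1}U\|\le C\sqrt n .
\end{equation}
Put $E=N_\Sigma-N_{\Sigma_1}$ and $A=N_\Sigma\Xi'D+E\,\Xi'\Sigma_1^{-1}U$. By \eqref{A},
\[
A_\tau(\Sigma)-A_\tau(\Sigma_1)=A-\tau^{-1/2}EG .
\]
Given everything except $G$, its squared norm has mean $\|A\|_F^2+n\|E\|_F^2/\tau$. On the event \eqref{good}, this mean is at least $c\|\Xi'D\|_F^2\ge cKd/p$. A Gaussian quadratic polynomial that is nonnegative exceeds half its mean with probability at least $c$, again by the Paley--Zygmund inequality. Finally, $(\Sigma,\Xi,U_\tau)$ and $(\Sigma_1,\Xi,U_\tau)$ have the same law. The triangle inequality then gives
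\[
2P(\|S_\tau\|_F\ge x)\ge P(\|A_\tau(\Sigma)-A_\tau(\Sigma_1)\|_F\ge2x),
\]
which proves \eqref{score}.

\emph{Step 5: conclusion.} By \eqref{window} and Markov's inequality, the argument of $\psi'$ in \eqref{db} is bounded by a constant on at least half of the event in \eqref{score}. Hence $-\Phi'(\tau)\ge cK\sqrt d/p$ for $0<\tau\le\tau_0$. Integrating and using \eqref{red} gives $\delta(\Theta)\ge c\tau_0K\sqrt d/p=c\min\{1,K\sqrt d/p\}$. \qed

\subsection{Proofs of Corollary \ref{c1} and Remark \ref{r31}(1)}

\emph{Upper bounds.} The set $\cS$ has Frobenius diameter at most $c_0\sqrt p$, so a single point verifies U$(CpT)$. In an $N$-dimensional space, a maximal $\epsilon$-separated set has at most $(2t+1)^N$ points in a ball of radius $t\epsilon$, which verifies U$(2N)$.

For $\Theta_m$, count the supports and cover each of them. This gives an $\epsilon$-net whose log size is at most
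\[
Cpm\{\log(ep/m)+\log(1+C\sqrt p/\epsilon)\}.
\]
If $T\le c_1p$ and $d=Cpm\log(ep/m)$, then $p/\epsilon^2\le c_1p/m$, and the display is at most $d$. Thus $\Theta_m$ satisfies U$(Cp\kappa)$. So does $\Theta_m^{-1}$, since inversion is bi-Lipschitz on $\cS$. Theorem \ref{t3}(i) gives the upper bound in (i).

If $\|\Sigma\|_1$ is bounded and $T\ge\log p$, delete the entries smaller than $t_0=\sqrt{\log p/T}$. This leaves $O(1/t_0)$ entries per row, at a squared Frobenius error $O(pt_0)$. The same count, with each net point moved into the class, gives $d=O(p\sqrt{T\log p})$. For $T<\log p$, use U$(CpT)$.

For (ii), apply Theorem \ref{t2} with the constant pilot if $m\log(ep/m)>T$, and with the pilot of Proposition \ref{p42} if $m\log(ep/m)\le\min\{T,cp\}$. In the remaining case the asserted bound exceeds a constant.

\emph{Lower bound.} Put $k=\min\{m,\lfloor p/2000\rfloor\}$, $l=\lfloor p/(2k)\rfloor$ and $q=kl$. Consider the $q\times q$ matrices made of $k^2$ permutation blocks of size $l$. There are at least $(l/e)^{kq}$ of them, and each has $kq$ nonzero entries. At most $2^{kq}l^{kq/2}$ of them share half or more of their nonzero positions with a given one. Since $l\ge1000$, a greedy choice yields $l^{kq/4}$ matrices, any two of which share fewer than half.

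Each matrix is the biadjacency matrix of a $k$-regular bipartite graph. Marcus, Spielman and Srivastava (2015) proved that, for $k\ge2$, the entries of such a matrix can be signed so that its spectral norm is at most $2\sqrt{k-1}$. For $k=1$ the norm is one. Sign each matrix so that $\|A\|\le2\sqrt k$, and form
\[
\Sigma_A=I+a\begin{pmatrix}0&A\\A'&0\end{pmatrix},\qquad a^2=c\min\Big\{\frac1k,\frac{\log l}T\Big\},
\]
padded with an identity block. For small $c$, these matrices belong to $\Theta_m$ and have eigenvalues in $[0.9,1.1]$. Their squared pairwise distances lie in $[2a^2kq,8a^2kq]$. They verify L$(d)$ with $d=2Ta^2kq\asymp p\kappa$, because $\log|\cP|\ge kq(\log l)/4\ge c_2d$ for small $c$. Inversion changes the ratio of two distances by a factor less than $3/2$. So the inverses verify Condition L for $\Theta_m^{-1}$, with $d$ of the same order. Theorem \ref{t3}(ii) completes the proof. \qed

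\subsection{Proof of Proposition \ref{p31}}

Let $p=2q$ and let $a$ be a small constant. Compare $\Sigma=I$ with the mixture of
\[
\Sigma_\Pi=I+\frac a{\sqrt T}\begin{pmatrix}0&\Pi\\\Pi'&0\end{pmatrix}
\]
over a uniform $q\times q$ permutation matrix $\Pi$. We use Theorem 1.1 of Devroye, Mehrabian and Reddad (2018). It states that $\TV(N(0,\Sigma_1),N(0,\Sigma_2))$ is within absolute constant factors of $\min\{1,\|\Sigma_1^{-1/2}\Sigma_2\Sigma_1^{-1/2}-I\|_F\}$.

In the oracle experiment, the two standardized sector averages have correlation $0$ under the null and $a/\sqrt T$ under every $\Sigma_\Pi$. There are $T-2\ge T/3$ observations, so the null and the mixture are at distance at least $ca$.

In the latent experiment, $\col(B)$ is invariant under $\Sigma_\Pi$. So $P_BY$ and $M_BY$ are independent, and the law of $P_BY$ does not depend on $\Pi$. Each coordinate of $P_BY$ in the basis $B/\sqrt q$ has variance $q+1$, so its two laws are at distance at most $Ca/p$.

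For $M_BY$, put $x=a^2/T$ and let $n_l$ be the number of $l$-cycles of a uniform permutation. Apply \eqref{gint} to two independent copies of $\Pi$ on $\col(B)^\perp$. The $\chi^2$ divergence of the mixture from the null satisfies
\[
1+\chi^2=(1-x)^T\,\E\prod_lw_l^{n_l},\qquad w_l=(1-x^l)^{-T}.
\]
By the cycle index formula, the expectation is the coefficient of $z^q$ in $(1-z)^{-1}\exp\{\sum_l(w_l-1)z^l/l\}$. As $w_l\ge1$, it is at most $\exp\{\sum_l(w_l-1)/l\}\le\exp(a^2+Ca^4)$. Since $(1-x)^T\le e^{-a^2}$, we get $\chi^2\le Ca^4$.

The null and the mixture are therefore at distance at most $Ca^2+Ca/p$ in the latent experiment. A kernel cannot increase this distance. Its worst error is thus at least $(ca-Ca^2-Ca/p)/2$, which is bounded below for small $a$ and large $p$. \qed

\end{document}
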